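\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\toP}{\overset{\bbP}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A second moment proof of the mixing time trichotomy]
{A second moment proof of the mixing time trichotomy in regenerating digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the trichotomy of Caputo and
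Quattropani for the random walk on a sparse random digraph that is resampled
with probability $\alpha$ at each step. The distance to equilibrium of the pair
formed by the digraph and the walker has one of three limiting profiles,
depending on the limit of $\alpha\log n$. The original proof rests on the cutoff
theorem for static digraphs and on an extension of it to two consecutive
digraphs. We replace both by a bound on the atoms of the law of the walk and a
second moment computation with two walks. The directed and the out configuration
models are treated together.
\end{abstract}

\maketitle

\section{Introduction}

A walk on an evolving graph forgets its initial state for two reasons: it moves,
and the graph changes. When the graph is directed, the balance between the two
is hard to analyse, because the stationary distribution has no explicit form and
changes with the graph. Caputo and Quattropani \cite{CQ} determined this balance
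for sparse random digraphs that are completely resampled at random times. We
prove their main theorem, Theorem \ref{th:main} below, from first principles.
The proof uses only the inequalities of Markov, Cauchy--Schwarz and Hoeffding.

\subsection{The two models}
The vertex set is $[n]$ and $\Delta$ is a fixed constant. Each vertex $x$ has
$d_x^+$ tails, where $2\le d_x^+\le\Delta$. A configuration $\si$ directs every
tail to a vertex, in one of two ways.

In the \emph{directed configuration model} (model 1), each $x$ also has $d_x^-$
heads, where $2\le d_x^-\le\Delta$ and $\sum_xd_x^-=\sum_xd_x^+=m$. A
configuration is a bijection from the tails to the heads, and we set
$\mu(x)=d_x^-/m$.

In the \emph{out configuration model} (model 2), a configuration consists of an
injective map $\si_x$ from the tails of $x$ to $[n]$ for every $x$, and we set
$\mu(x)=1/n$.

In both cases $\cC$ is the set of configurations, and $\bbP,\E$ refer to the
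uniform law on $\cC$. We write w.h.p.\ for ``with probability tending to $1$'',
and $n$ is always assumed large. The total variation distance is denoted by
$\|\cdot\|$, and $\|\lambda\|_\infty=\max_x\lambda(x)$. Note that
$\|\mu\|_\infty\le\Delta/n$.

\subsection{Mixing of static digraphs}
The walk on $\si$ moves along a uniformly chosen tail of its current vertex. Let
$P_\si$ be its transition matrix. Let $\pi_\si$ be its stationary distribution
if this is unique, and put $\pi_\si=\mu$ otherwise. Define the entropy $H$, the
entropic time $T$ and a reference time $L$ by
\[
H=\sum_x\mu(x)\log d_x^+,\qquad T=\frac{\log n}{H},\qquad L=\lceil 2T\rceil .
\]
Since $2/3<\log2\le H\le\log\Delta$, we have $T=\Theta(\log n)$ and
$L\le3\log n$.

We need two facts about a single digraph. The first says that in $s$ steps the
walk spreads over about $\min\{e^{Hs},n\}$ vertices, whatever its starting point.

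\begin{proposition}[Spreading]\label{pr:spread}
Fix $\e\in(0,1)$. W.h.p.\ $\si$ is \emph{$\e$-good}, meaning that for all
$x\in[n]$ and $s\ge0$:
\begin{enumerate}
\item[(a)] there is a set $U$ with $|U|\le n^\e e^{Hs}$ and
$P_\si^s(x,U)\ge1-\e$;
\item[(b)] there is a probability $\lambda$ with
$\|\lambda\|_\infty\le n^\e\max\{e^{-Hs},n^{-1}\}$ and
$P_\si^s(x,\cdot)\ge(1-\e)\lambda$.
\end{enumerate}
\end{proposition}

If $\si$ is $\e$-good and $\pi$ is any stationary distribution of $P_\si$, then
averaging (b) with $s=L$ over $x\sim\pi$ gives
\begin{equation}\label{eq:pispread}
\pi\ge(1-\e)\lambda\quad\text{for some probability $\lambda$ with }
\|\lambda\|_\infty\le n^{\e-1}.
\end{equation}

The second fact says that a walk whose initial law is independent of the digraph
only needs the time to make up its missing entropy.

\begin{theorem}[Mixing from a deterministic law]\label{th:mix}
W.h.p.\ $P_\si$ has a unique stationary distribution. Let $u=u(n)\to\infty$ and
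let $\lambda=\lambda_n$ be deterministic probabilities on $[n]$. If
$\lambda=\mu$, or if $\|\lambda\|_\infty\le n^{-1-\delta}e^{Hu}$ for a fixed
$\delta>0$, then
\[
\E\|\lambda P_\si^u-\pi_\si\|\longrightarrow0 .
\]
\end{theorem}

As the sequences are arbitrary, the convergence is uniform over all such pairs
$(\lambda,u)$ with $u\ge u_0(n)$, for any given $u_0(n)\to\infty$. Every
$\lambda$ qualifies when $u\ge L$, with $\delta=1$.

\subsection{Mixing of dynamic digraphs}
Given $\alpha\in(0,1)$, the Markov chain $(\xi_t,X_t)$ on $\cC\times[n]$ evolves
as follows. With probability $\alpha$ a \emph{regeneration} occurs: the
configuration is replaced by an independent uniform one and the walker stays
put. Otherwise the configuration is kept and the walker takes one step in it.
Let $\mathbf P_{\si,x}$ be the law of the chain started at $(\si,x)$, and define
\[
\nu(\eta,y)=\frac{\pi_\eta(y)}{|\cC|},\qquad
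\cD^{\rm J}_{\si,x}(t)=\big\|\mathbf P_{\si,x}\big((\xi_t,X_t)=\cdot\big)-\nu\big\|.
\]
Non-integer times are rounded down.

\begin{theorem}[{\cite[Theorem 1.3]{CQ}}]\label{th:main}
In either model, let $\alpha=\alpha_n\to0$. For every $\beta>0$,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\max_{\si\in\cC,\,x\in[n]}\cD^{\rm J}_{\si,x}(\beta/\alpha)
\le(1+\beta)e^{-\beta}.
\end{equation}
If moreover $\alpha T\to\gamma\in[0,\infty]$, then for every $\beta>0$ with
$\beta\ne\gamma$,
\begin{equation}\label{eq:main}
\max_{x\in[n]}\big|\cD^{\rm J}_{\si,x}(\beta/\alpha)-\psi_\gamma(\beta)\big|\toP0,
\qquad
\psi_\gamma(\beta)=\begin{cases}(1+\beta)e^{-\beta}&\text{if }\beta<\gamma,\\
e^{-\beta}&\text{if }\beta>\gamma.\end{cases}
\end{equation}
\end{theorem}

The three scenarios are $\gamma=0$, with profile $e^{-\beta}$; $\gamma=\infty$,
with profile $(1+\beta)e^{-\beta}$; and $0<\gamma<\infty$, where the profile
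jumps from the second curve to the first at $\beta=\gamma$. Letting
$\beta\to\infty$ in \eqref{eq:upper} shows that $\nu$ is within $o(1)$ of the
stationary law of the chain.

Besides the two static facts, the proof uses the following consequence of them,
which is \cite[Lemma 1.6]{CQ}.

\begin{lemma}\label{le:ann}
We have $\sup_{x\in[n],\,k\ge1}\|\E P_\si^k(x,\cdot)-\mu\|\to0$.
\end{lemma}

For completeness we also deduce the companion result on the walker alone. This
is the only place where we quote the static cutoff theorem, and nothing else
depends on it. Set $\cD_{\si,x}(t)=\|\mathbf P_{\si,x}(X_t=\cdot)-\mu\|$ and
$q=\E\|\pi_\si-\mu\|$. Let $\varphi(b)=1$ for $b<1$ and $\varphi(b)=q$ for $b>1$.

\begin{theorem}\label{th:rw}
Let $\alpha\to0$. Then $\cD_{\si,x}(t)\le(1-\alpha)^t+o(1)$ uniformly in
$\si,x,t$. If $t/T\to b\in[0,\infty]$ with $b\ne1$, then
\[
\max_{x\in[n]}\big|\cD_{\si,x}(t)-(1-\alpha)^t\varphi(b)\big|\toP0 .
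\]
\end{theorem}

The choices $t=\beta/\alpha$ and $t=\beta T$ give all the statements of
\cite[Theorem 1.7]{CQ}. Sections \ref{se:joint} and \ref{se:rw} derive Theorems
\ref{th:main} and \ref{th:rw} from the two static facts, which are proved in
Section \ref{se:static}.

We close by comparing our argument with earlier work. Cutoff at time $T$ on a
static digraph is due to Bordenave, Caputo and Salez \cite{BCS1,BCS2}, and a
trichotomy for dynamic undirected graphs was found in \cite{AGHH}. The proof of
Theorem \ref{th:main} in \cite{CQ} is the only one we know of. It takes
\cite{BCS1,BCS2} and a mixing lemma of \cite{CQPR} as inputs, and then proves
cutoff for $P_\si^sP_\eta^{t-s}(x,\cdot)$, simultaneously in $x$ for a typical
pair $(\si,\eta)$. That step explores a weighted forest across the two digraphs,
and uses Freedman's martingale inequality and Chatterjee's concentration
inequality for permutations. We do not reprove it, because it is not needed. The
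distance $\cD^{\rm J}_{\si,x}$ already contains an average over the new digraph
$\eta$, so no union bound over $x$ is required in $\eta$ and a second moment is
enough. That moment is easy to compute: two walks with the same endpoint have
typically merged just once, shortly before the end, and the chance of this does
not depend on where they started.

Several ingredients are borrowed. The splitting according to the number of
regenerations is from \cite{CQ}. The sequential generation, the truncation of
path weights, and the identification of $\pi_\si$ through a proxy $\mu P_\si^h$
are from \cite{BCS1,BCS2}. Lemma \ref{le:regular} is a variant of their law of
large numbers for path weights, proved with their device of many walks; its
short initial waiting period goes back to \cite{LS}. Bounding moments by annealed
walks, as in Lemma \ref{le:atoms}, is also a technique of
\cite{BCS1,BCS2,CQ}. The case $\lambda=\mu$ of Theorem \ref{th:mix} is known
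\cite{BCS1,CQPR}. Restricting to typical trajectories before taking an $L^2$
norm is a familiar method, used for random Cayley graphs in \cite{HOT}. Our
contribution is the two-walk computation of Proposition \ref{pr:L2}, together
with the observation that it and Proposition \ref{pr:spread} suffice.

\section{Trichotomy for the joint chain}\label{se:joint}

\subsection{The annealed walk}\label{se:ann}
An edge is a tail together with the vertex it points to, so parallel edges are
distinct. A path with vertices $v_0,\dots,v_k$ has \emph{weight}
$\prod_{i<k}1/d^+_{v_i}\le2^{-k}$. If the path is present in $\si$, this is the
probability that the walk from $v_0$ follows it. The path is
\emph{self-avoiding} if the $v_i$ are distinct.

The \emph{annealed} law of several walks is obtained by letting them be
independent given $\si$ and averaging over $\si$. We generate the walks one after
another, and reveal the endpoint of a tail when it is first used. Such a step is
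\emph{fresh}. A vertex is \emph{seen} once some walk has occupied it; we may also
declare one vertex seen at the outset. A fresh step that lands on a seen vertex
is a \emph{collision}. We shall never generate more than $O(\log^3n)$ steps, and
$\Ot(\cdot)$ hides a fixed power of $\log n$.

Suppose that $k$ edges have been revealed, of which $k_y^-$ enter $y$ and $k_v^+$
leave $v$. A fresh step from $v$ then lands on $y$ with probability
\begin{equation}\label{eq:fresh}
\frac{d_y^--k_y^-}{m-k}\quad\text{(model 1)},\qquad
\frac{\mathbf 1(\text{no edge $v\to y$ is revealed})}{n-k_v^+}\quad\text{(model 2)}.
\end{equation}
Both are at most $(1+\Ot(1/n))\mu(y)$, so the landing point has law within
$\Ot(1/n)$ of $\mu$. We use three consequences of this construction.

\begin{enumerate}
\item[(A1)] Given the past, a step is a collision with probability $\Ot(1/n)$.
Hence, for fixed $K$, the probability of $K$ or more collisions is $\Ot(n^{-K})$.

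\item[(A2)] No edge out of an unseen vertex has been revealed. So, starting with
any fresh step, a walk makes fresh steps to unseen vertices until it collides.
Given the past, the vertices it reaches from that step on can be coupled with
i.i.d.\ samples from $\mu$ so that, with probability $1-\Ot(1/n)$, the two
sequences agree and no collision occurs.

\item[(A3)] Every edge not created by a collision points to a new vertex, so
these edges form a forest. A path of revealed edges is therefore determined by
its two endpoints and the sequence of collision edges that it uses.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{le:ann}]
The first step of a single walk is fresh, so (A2) gives the claim for $k\le L$.
For $k>L$, Theorem \ref{th:mix} shows that $\E P_\si^k(x,\cdot)$ and
$\E P_\si^L(x,\cdot)$ are both within $o(1)$ of $\E\pi_\si$, uniformly in $x$
and $k$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
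Let $t=\lfloor\beta/\alpha\rfloor$. Write the law of $(\xi_t,X_t)$ as
$p_0M_0+p_1M_1+p_2M_2$, where $M_0,M_1,M_2$ are its conditional laws given no
regeneration, exactly one, and at least two up to time $t$. Then
$p_0\to e^{-\beta}$ and $p_1\to\beta e^{-\beta}$. The measure $M_0$ is carried by
$\{\si\}\times[n]$, a set of $\nu$-measure $1/|\cC|=o(1)$, and
\begin{equation}\label{eq:M1}
M_1(\eta,y)=\frac1{|\cC|}\cdot\frac1t\sum_{s+u=t-1}P_\si^sP_\eta^u(x,y).
\end{equation}
Below, $\E_\eta$ is the average over a uniform $\eta$, with $\si$ held fixed.

\subsubsection{Two regenerations}
Outside an event of probability at most $\alpha^2t+\alpha(\sqrt t+1)=o(1)$, no two
regenerations up to time $t$ are consecutive and none falls in $[t-\sqrt t,t]$.
Condition on such a set of regeneration times, with last two elements $r<s$.
Between these times the walker takes at least one step in a uniform configuration
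independent of $X_r$. By Lemma \ref{le:ann}, the law $\lambda$ of $X_s$ is within
$o(1)$ of $\mu$. Since $\xi_t$ is uniform and independent of $X_s$, the
conditional law of $(\xi_t,X_t)$ is at distance
\[
\E_\eta\|\lambda P_\eta^{t-s}-\pi_\eta\|
\le\|\lambda-\mu\|+\E_\eta\|\mu P_\eta^{t-s}-\pi_\eta\|=o(1)
\]
from $\nu$, by Theorem \ref{th:mix}. Thus $p_2\|M_2-\nu\|=o(1)$ and, uniformly in
$\si$ and $x$,
\begin{equation}\label{eq:sandwich}
p_0-o(1)\le\cD^{\rm J}_{\si,x}(t)\le p_0+p_1\|M_1-\nu\|+o(1).
\end{equation}
This proves \eqref{eq:upper}. We turn to \eqref{eq:main}, noting that
$t/T\to\beta/\gamma$.

\subsubsection{The case $\beta>\gamma$}
Fix $\delta>0$ so small that $t-1\ge(1+2\delta)T$ for large $n$, and let $\si$ be
$\delta$-good. The terms of \eqref{eq:M1} with $u<2\delta T$ form a fraction at
most $2\delta+o(1)$ of the sum. For any other term, both $e^{-Hs}$ and $n^{-1}$
are at most $n^{-1-2\delta}e^{Hu}$. By Proposition \ref{pr:spread}(b),
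$P_\si^s(x,\cdot)$ is then within $\delta$ of a probability $\lambda$ with
\[
\|\lambda\|_\infty\le n^{-1-\delta}e^{Hu}.
\]
This $\lambda$ does not depend on $\eta$, so Theorem \ref{th:mix} gives
$\E_\eta\|\lambda P_\eta^u-\pi_\eta\|=o(1)$, uniformly in $\si,x,s$. Hence
$\max_x\|M_1-\nu\|\le3\delta+o(1)$. As $\si$ is $\delta$-good w.h.p.\ and $\delta$
is arbitrarily small, \eqref{eq:sandwich} proves \eqref{eq:main}.

\subsubsection{The case $\beta<\gamma$}
Fix $\delta>0$ so small that $t\le(1-4\delta)T$ for large $n$, and let $\si$ be
$\delta$-good. Let $\mathcal G$ be the set of $\delta$-good configurations with a
unique stationary distribution, so that $\bbP(\mathcal G)\to1$. Take
$\eta\in\mathcal G$ and $s+u=t-1$. Apply Proposition \ref{pr:spread}(a) to $\si$
at $x$, and then to $\eta$ at each point of the resulting set. This shows that
$P_\si^sP_\eta^u(x,\cdot)$ gives mass at least $1-2\delta$ to a set of size at
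most $n^{2\delta}e^{Ht}\le n^{1-2\delta}$. Let $W_\eta$ be the union of these $t$
sets. By \eqref{eq:pispread}, $\pi_\eta(W_\eta)\le\delta+tn^{-\delta}$. The event
\[
A=(\{\si\}\times[n])\cup\{(\eta,y):\eta\in\mathcal G,\ y\in W_\eta\}
\]
therefore satisfies $M_0(A)=1$, $M_1(A)\ge1-2\delta-o(1)$ and
$\nu(A)\le\delta+o(1)$. It follows that
$\cD^{\rm J}_{\si,x}(t)\ge p_0+p_1-3\delta-o(1)$, uniformly in $x$. Together with
\eqref{eq:upper}, this proves \eqref{eq:main}.\qed

\begin{remark}
As noted in \cite{CQ}, for $\gamma\in\{0,\infty\}$ the convergence is uniform in
$\si$. The proof above gives this too. If $\gamma=0$, all but a vanishing
fraction of the terms in \eqref{eq:M1} have $u\ge L$, where Theorem \ref{th:mix}
applies to every $\lambda$. If $\gamma=\infty$, then $\Delta^t=n^{o(1)}$, so
property (a) holds for every $\si$ and $s\le t$.
\end{remark}

\section{Trichotomy for the position of the walk}\label{se:rw}

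We prove Theorem \ref{th:rw}. Given that the last regeneration up to time $t$
occurs at time $s<t$, the law of $X_t$ is a mixture of the measures
$\E P_\eta^{t-s}(z,\cdot)$. A regeneration at time $t$ has probability $\alpha$.
By Lemma \ref{le:ann}, uniformly in $\si,x,t$,
\[
\cD_{\si,x}(t)=(1-\alpha)^t\|P_\si^t(x,\cdot)-\mu\|+o(1).
\]
This gives the first claim. The case $b<1$ follows from Proposition
\ref{pr:spread}(a), since $\mu(U)\le\Delta|U|/n$.

For $b>1$ we quote \cite[Theorem 1]{BCS1} for model 1 and
\cite[Theorem 1]{BCS2} for model 2: if $t\ge(1+\delta)T$ for a fixed $\delta>0$,
then $\max_x\|P_\si^t(x,\cdot)-\pi_\si\|\toP0$. It remains to show that
$\|\pi_\si-\mu\|-q\toP0$. By Theorem \ref{th:mix}, it is enough that
$\Var F\to0$, where $F=\|\mu P_\si^h-\mu\|$ and $h=\lceil\log\log n\rceil$.
Redirecting the tails of a vertex $v$ changes $F$ by at most
$G_v=\sum_{i<h}\mu P_\si^i(v)$, because the two walks can be coupled until they
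visit $v$.

In model 1, $G_v\le h\Delta^h/n=\Ot(1/n)$, so exchanging two heads changes $F$ by
$\Ot(1/n)$. The Doob martingale that reveals the $m$ values of $\si$ thus has
increments $\Ot(1/n)$, and $\Var F=\Ot(1/n)$. In model 2 the maps $\si_v$ are
independent, and the Efron--Stein inequality gives
\[
\Var F\le\sum_v\E G_v^2\le h\sum_{i<h}\E\sum_v\big(\mu P_\si^i(v)\big)^2=\Ot(1/n).
\]
Indeed, the last expectation is the annealed probability that two walks from
$\mu$ meet at time $i$. By (A2), this requires the second walk to start at a seen
vertex or to collide.\qed

\section{Mixing in a single digraph}\label{se:static}

We now prove Proposition \ref{pr:spread} and Theorem \ref{th:mix}. From the
previous two sections we use only \eqref{eq:fresh} and (A1)--(A3).

\subsection{Proof of Proposition \ref{pr:spread}}
Put $\delta=\e/3$ and $\ell=\lceil\sqrt{\log n}\rceil$. Call a path of length
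$\ell+L$ \emph{regular} if, for every $r\le L$, its segment from time $\ell$ to
time $\ell+r$ is self-avoiding and has weight in
$[n^{-\delta}e^{-Hr},n^\delta e^{-Hr}]$.

\begin{lemma}\label{le:regular}
W.h.p., for every $x$, the walk on $\si$ from $x$ is regular with probability at
least $1-\delta$.
\end{lemma}

\begin{proof}
Run $K=\lceil\log^2n\rceil$ walks from $x$, and let $Z$ count the irregular ones.
If the claim fails at $x$ for a given $\si$, then $Z\ge\delta K/2$ with
conditional probability at least $1/2$, by Hoeffding's inequality. So it suffices
to show that $\{Z\ge\delta K/2\}$ has annealed probability $o(1/n)$.

Consider a walk that begins when at most one collision has occurred. By (A3),
there are only $\Ot(1)$ revealed paths of length $\ell$ from $x$. Hence one of
its first $\ell$ steps is fresh, except with probability $\Ot(2^{-\ell})=o(1)$.
By (A2), its vertices from time $\ell$ on are then distinct and coincide with
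i.i.d.\ samples from $\mu$, except with probability $o(1)$. Under $\mu$ the
variable $\log d_v^+$ is bounded and has mean $H$. Hoeffding's inequality and a
union bound over $r\le L$ now show that, given the past, the walk is irregular
with probability $o(1)\le\delta/4$. By (A1), the annealed probability of
$\{Z\ge\delta K/2\}$ is at most
\[
\Ot(n^{-2})+\bbP\big(\mathrm{Bin}(K,\delta/4)\ge\delta K/2\big)
\le\Ot(n^{-2})+e^{-\delta^2K/8}=o(1/n).\qedhere
\]
\end{proof}

Set $\theta_r=n^\delta\max\{e^{-Hr},n^{-1}\}$. Let $R_r(z,y)$ be the total weight
of the self-avoiding paths of length $r$ from $z$ to $y$ in $\si$ that have
weight at most $\theta_r$.

\begin{lemma}\label{le:atoms}
W.h.p., $R_r(z,y)\le n^\delta\theta_r$ for all $z,y\in[n]$ and $r\le L$.
\end{lemma}

\begin{proof}
Let $K=\lceil3/\delta\rceil$. Then $\E R_r(z,y)^K$ is the annealed probability
that $K$ walks from $z$ all follow such a path. Declare $y$ seen at the outset.
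By (A2), a walk that ends at $y$ either collides or uses only edges revealed
before it began. As long as there have been fewer than $K$ collisions, (A3)
leaves at most $K^K$ revealed self-avoiding paths from $z$ to $y$. Thus, by (A1)
and since $\theta_r\ge n^{\delta-1}$,
\[
\E R_r(z,y)^K\le\Ot(n^{-K})+\big(K^K\theta_r+\Ot(1/n)\big)^K=O(\theta_r^K).
\]
Markov's inequality gives $\bbP(R_r(z,y)>n^\delta\theta_r)=O(n^{-3})$. Take a
union bound over $z,y,r$.
\end{proof}

Suppose that the conclusions of both lemmas hold, and let $s=\ell+r$ with
$0\le r\le L$. Note that $e^{H\ell}\le\Delta^\ell=n^{o(1)}$. The first $s$ steps
of a regular path have weight at least
$\Delta^{-\ell}n^{-\delta}e^{-Hr}\ge n^{-\e}e^{-Hs}$. At most $n^\e e^{Hs}$ paths
of length $s$ from $x$ have such a weight, and their endpoints form the set $U$
in (a). For (b), let $\lambda$ be the law at time $s$ of the walk from $x$
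conditioned to be regular. Then $P_\si^s(x,\cdot)\ge(1-\delta)\lambda$, and
\[
(1-\delta)\lambda(y)\le\sum_zP_\si^\ell(x,z)R_r(z,y)
\le n^{2\delta}e^{H\ell}\max\{e^{-Hs},n^{-1}\},
\]
which gives (b). For $s<\ell$, both claims are trivial because
$\Delta^s\le n^\e$. For $s>\ell+L$, take $U=[n]$ in (a), and obtain (b) by
writing $P_\si^s(x,\cdot)$ as an average of rows of $P_\si^{\ell+L}$.\qed

\subsection{The second moment}

\begin{proposition}\label{pr:L2}
For every $\e>0$ there are constants $c,C>0$ such that, for all $1\le u\le L$ and
all deterministic probabilities $\lambda$ with
$n\|\lambda\|_\infty\le e^{(H-2\e)u}$,
\[
\E\|\lambda P_\si^u-\mu P_\si^L\|\le Ce^{-cu}.
\]
\end{proposition}

\begin{proof}
Put $\rho=e^{-2cu}$, where $c=c(\e,\Delta)>0$ is sufficiently small. Since
$u\le3\log n$, every term $\Ot(1/n)$ is $O(\rho)$.

\smallskip
\emph{Truncation.} A \emph{short} walk starts from $\lambda$ and takes $u$ steps.
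It is \emph{accepted} if it is self-avoiding and has weight at most
$e^{-(H-\e)u}$. A \emph{long} walk starts from $\mu$ and takes $L$ steps. It is
accepted if it is self-avoiding. Given $\si$, let $f(y)$ and $g(y)$ be the
probabilities that a short and a long walk, respectively, is accepted and ends at
$y$. By (A2) and Hoeffding's inequality, a single annealed walk of either kind is
rejected with probability $O(\rho)$. Writing
$\langle f,g\rangle=\sum_yf(y)g(y)$, the Cauchy--Schwarz inequality gives
\[
\E\|\lambda P_\si^u-\mu P_\si^L\|\le O(\rho)+\big(n\,\E\langle f-g,f-g\rangle\big)^{1/2}.
\]
It is therefore enough to find a number $\kappa$ such that
\begin{equation}\label{eq:three}
\E\langle f,f\rangle\le\kappa+O(\rho/n),\qquad
\E\langle f,g\rangle=\kappa+O(\rho/n),\qquad
\E\langle g,g\rangle=\kappa+O(\rho/n).
\end{equation}
Each of these expectations is the annealed probability that two walks are
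accepted and end at the same vertex. For $\E\langle f,g\rangle$ we generate the
short walk first.

\smallskip
\emph{Conditioning on the first walk.} Suppose that the first walk has followed
an accepted path $\p$. List the vertices of $\p$ backwards from its endpoint as
$y_0,y_1,\dots$. Let $w_j=\prod_{i=1}^j1/d^+_{y_i}\le2^{-j}$ be the weight of its
last $j$ edges, and set
\[
\phi(\p)=\sum_{j=0}^{u-1}a(y_j)w_j=O(1/n),\qquad
a(y)=\begin{cases}(d_y^--1)/m&\text{in model 1},\\1/n&\text{in model 2}.\end{cases}
\]
Let $Q(\p)$ be the conditional probability that the second walk is accepted and
ends at $y_0$. We claim that
\begin{equation}\label{eq:Q}
Q(\p)\le\phi(\p)+O(\rho/n),\quad\text{and}\quad
Q(\p)\ge\phi(\p)-O(\rho/n)\ \text{ if the second walk is long}.
\end{equation}
For the upper bound, split according to the number of collisions of the second
walk.

\emph{No collision.} By (A2), a walk that ends at $y_0$ has then made no fresh
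step, so it is the final segment of $\p$ of the appropriate length. For an
accepted short walk this has probability at most
$\|\lambda\|_\infty e^{-(H-\e)u}\le e^{-\e u}/n$. For a long walk it has
probability at most $2^{-L}\Delta/n$. Both bounds are $O(\rho/n)$.

\emph{Two or more collisions.} By (A1), this has probability
$\Ot(n^{-2})=O(\rho/n)$.

\emph{One collision.} An accepted walk is self-avoiding, so the collision lands
on a vertex $y_j$ of $\p$. By (A2), to end at $y_0$ the walk can make no further
fresh step. It cannot reuse its own edges either, so it follows $\p$. The
collision therefore occurs exactly $j$ steps before the end. For $j<u$, one edge
into $y_j$ belongs to $\p$, so by \eqref{eq:fresh} that step is fresh and lands
on $y_j$ with probability at most $(1+\Ot(1/n))a(y_j)$. The walk then follows
$\p$ with probability $w_j$. These values of $j$ contribute at most
$\phi(\p)+\Ot(n^{-2})$, and the values $j\ge u$ contribute $O(2^{-u}/n)$.

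For the lower bound, fix $j<u$. With probability $1-\Ot(1/n)$, a long walk starts
outside $\p$ and makes no collision in its first $L-j-1$ steps. It then stands at
a vertex with no revealed outgoing edge. By \eqref{eq:fresh}, its next step lands
on $y_j$ with probability at least $a(y_j)$, after which it follows $\p$ with
probability $w_j$. The resulting path is self-avoiding and ends at $y_0$. These
events are disjoint for different $j$, so $Q(\p)\ge(1-\Ot(1/n))\phi(\p)$. This
proves \eqref{eq:Q}.

\smallskip
\emph{Averaging over the first walk.} Let $\kappa$ be the mean of $\phi$ when
$y_0,\dots,y_{u-1}$ are i.i.d.\ with law $\mu$. Whether the first walk is short
or long, (A2) shows that the law of its last $u$ vertices is within $\Ot(1/n)$ of
this product law, and the walk is accepted with probability $1-O(\rho)$. Since
$\phi=O(1/n)$, the annealed mean of $\phi(\p)\mathbf 1(\p\text{ is accepted})$ is
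$\kappa+O(\rho/n)$ in both cases. Averaging \eqref{eq:Q} over $\p$ gives
\eqref{eq:three}.
\end{proof}

\subsection{Proof of Theorem \ref{th:mix}}
Since $H>2/3$, we have $e^{(H-1/3)L}\ge e^{HL/2}\ge n$. So Proposition
\ref{pr:L2}, with $u=L$ and $\e=1/6$, applies to every $\lambda$, and its bound is
then a negative power of $n$. Apply it to the point masses and use Markov's
inequality. We obtain a constant $b>0$ such that w.h.p.
\[
\sum_z\|P_\si^L(z,\cdot)-\mu P_\si^L\|\le n^{1-b}.
\]
Fix $\e<\min\{b,1/4\}$, and suppose that $\si$ is also $\e$-good. Any stationary
distribution satisfies $\pi=\pi P_\si^L$, so by \eqref{eq:pispread}
\[
\|\pi-\mu P_\si^L\|\le\sum_z\pi(z)\|P_\si^L(z,\cdot)-\mu P_\si^L\|
\le\e+n^{\e-1}n^{1-b}\le2\e .
\]
Two distinct closed classes would carry stationary distributions at distance
$1>4\e$ from each other. Hence the stationary distribution is unique w.h.p., and
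since $\e$ is arbitrarily small,
\begin{equation}\label{eq:proxy}
\E\|\mu P_\si^L-\pi_\si\|\longrightarrow0 .
\end{equation}

Now let $(\lambda,u)$ be as in the theorem. If $u\le L$, the hypothesis of
Proposition \ref{pr:L2} holds for large $n$. Indeed,
$n\|\mu\|_\infty\le\Delta\le e^{(H-1/3)u}$ in the first case, and
$n\|\lambda\|_\infty\le n^{-\delta}e^{Hu}\le e^{(H-\delta/3)u}$ in the second.
That proposition and \eqref{eq:proxy} give the claim. If $u>L$, then
$\|\lambda P_\si^u-\pi_\si\|\le\|\lambda P_\si^L-\pi_\si\|$ whenever $\pi_\si$ is
stationary, and we are back to the case $u=L$, where every $\lambda$ is
allowed.\qed

\end{document}
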